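\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\lra}{\longrightarrow}
\newcommand{\co}{\colon\thinspace}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Splitting duals of Snaith summands off suspension spectra.\\
The Tate diagonal and a conjecture of Kuhn}
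\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Kuhn's conjecture that the Spanier--Whitehead dual $T(n,j)$ of the Snaith summand $D_{n+1,j}S^{-n}$ is a wedge summand of a suspension spectrum. This holds for all $n$ and $j$, without localization; for $n=1$ it recovers the theorem of Goerss and Lannes on dual Brown--Gitler spectra. Along the way we show that a connected finite spectrum is a wedge summand of a suspension spectrum if and only if its Tate diagonal lifts to the homotopy fixed points at every prime.
\end{abstract}

\tableofcontents

\section{Introduction}
The extended power $D_{m,j}Z$ of a spectrum $Z$ is defined to be $(\Conf_j(\R^m)_+\wedge Z^{\wedge j})_{h\Sigma_j}$, where $\Conf_j$ is the ordered configuration space. When $Z$ is a connected space, these spectra are the pieces of the Snaith splitting
\[
\Sigma^\infty\Omega^m\Sigma^mZ\simeq\bigvee_{j\geq1}D_{m,j}Z .
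\]
They are finite when $Z$ is a sphere of any dimension, and following Kuhn \cite{K2} we put
\begin{equation}\label{defT}
T(n,j)=\mbox{the Spanier--Whitehead dual of }D_{n+1,j}S^{-n}\qquad(n,j\geq1).
\end{equation}

A spectrum is called \emph{spacelike} if it is a wedge summand of a suspension spectrum. At the prime $2$, the $T(1,j)$ are dual Brown--Gitler spectra \cite{Ma,BP}, and Goerss \cite{Goe} and Lannes \cite{La} proved that they are spacelike. We refer to Hunter and Kuhn \cite{HK} for the odd primary case and for several characterizations of these spectra. In \cite{K2}, Kuhn conjectured that, at the prime $2$, every $T(n,j)$ is spacelike, and proved that its mod $2$ cohomology is an unstable module. The known arguments for $n=1$ use the injectivity of $H^*T(1,j)$ among unstable modules, which is not available for $n\geq2$. As far as we know, the conjecture has remained open for every $n\geq 2$.

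There is a general obstruction theory for such questions. A spectrum $X$ is spacelike exactly when the evaluation $\Sigma^\infty\Omega^\infty X\to X$ has a section. For connected $X$, this means lifting the identity through the Goodwillie tower
\begin{equation}\label{tower}
\Sigma^\infty\Omega^\infty X\lra\cdots\lra P_3X\lra P_2X\lra P_1X=X .
\end{equation}
Klein \cite{Kl} studied the first obstruction, and showed that it is the only one when $X$ is $r$-connected and of dimension at most $3r+3$. This obstruction measures the failure of the Tate diagonal for the group $C_2$ to lift to the homotopy fixed points; such lifts are the first stage of Heuts's Tate coalgebras \cite{He}, and have been studied recently by Nervo \cite{Ne}. However, $T(n,2^k)$ has homology in dimensions $n$ and $2^kn$, so it is outside Klein's range as soon as $k\geq2$.

Thus two questions arise: how many of the obstructions in (\ref{tower}) really matter, and whether they vanish for $T(n,j)$. We show that for a finite spectrum there is just one obstruction at each prime, with no restriction on the dimension. This is reminiscent of Ganea's theorem \cite{Ga} that a comultiplication on a space $Y$ suffices to split $Y$ off $\Sigma\Omega Y$. We then show that these obstructions vanish for all the $T(n,j)$ at once, by constructing a single map of $E_\infty$-rings. The construction is possible because certain Steinberg summands of Thom spectra have very little stable cohomotopy in positive degrees. Kuhn makes a second conjecture in \cite{K2}, on the telescopes of maps $T(n,j)\to T(n,2j)\to\cdots$, which we do not discuss.

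We work with $\infty$-categories. A spectrum is \emph{connected} if it is $0$-connected, and $k$-\emph{connective} if its homotopy vanishes below degree $k$. We write $\Sph$ for the sphere spectrum and $F(-,-)$ for function spectra, and we usually omit $\Sigma^\infty$. The permutation representation of $\Sigma_j$ is $\rho_j$, and $\bar\rho_j$ is the reduced one.

Section \ref{sec:res} contains the precise statements. The criterion for being spacelike is proved in section \ref{sec:crit}, which is independent of the rest. In section \ref{sec:alg} we express the $T(n,j)$ in terms of a divided power algebra over $\Sph$, and present this algebra as the cokernel of a Frobenius map. In section \ref{sec:st} we estimate the resulting obstruction groups, and in section \ref{sec:split} we complete the proof of the conjecture.

\section{Statement of results}\label{sec:res}
We need two definitions.

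\begin{defn}
\begin{enumerate}
\item For a prime $p$ and a spectrum $X$, let $\delta_p(X)$ be the composite
\[
X\stackrel{\Delta}{\lra}(X^{\wedge p})^{tC_p}\lra\Sigma(X^{\wedge p})_{hC_p}
\]
of the Tate diagonal \cite[III.1]{NS} and the boundary map of the norm cofibration. Thus $\delta_p(X)=0$ if and only if $\Delta$ lifts to $(X^{\wedge p})^{hC_p}$.
\item For a finite pointed complex $X$ and $j\geq1$, let
\[
T_j(X)=\big((\Sigma X)^{\wedge j}/\mbox{fat diagonal}\ \wedge\ S^{-\rho_j}\big)_{h\Sigma_j}.
\]
\end{enumerate}
\end{defn}

The spectrum $T_j(X)$ is finite, since $\Sigma_j$ acts freely off the fat diagonal. The manifold $\Conf_j(\R^{n+1})/\Sigma_j$ has tangent bundle $(n+1)\rho_j$, and $D_{n+1,j}S^{-n}$ is the Thom spectrum of $-n\rho_j$ over it. Atiyah duality therefore gives $T(n,j)\simeq T_j(S^n)$. So Kuhn's conjecture is a special case of our main theorem.

\begin{thm}\label{main}
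Let $X$ be a connected finite pointed complex and $j\geq1$. Then $T_j(X)$ is a wedge summand of the suspension spectrum of a finite complex. In particular, $T(n,j)$ is spacelike for all $n,j\geq1$.
\end{thm}

By \cite[Theorem 1.2]{K1}, the Snaith splitting holds for every connected spacelike spectrum, so we obtain

\begin{cor}
For all $n,j\geq1$ we have $\Sigma^\infty\Omega^\infty T(n,j)\simeq\bigvee_{k\geq1}(T(n,j)^{\wedge k})_{h\Sigma_k}$.
\end{cor}

Theorem \ref{main} is the combination of the following two results.

\begin{thm}\label{criterion}
A connected finite spectrum $X$ is a wedge summand of the suspension spectrum of a finite complex if and only if $\delta_p(X)=0$ for every prime $p$.
\end{thm}

\begin{thm}\label{vanish}
We have $\delta_p(T_j(X))=0$ for every finite pointed complex $X$, every $j\geq1$ and every prime $p$.
\end{thm}

\section{Sections of $\Sigma^\infty\Omega^\infty X\to X$}\label{sec:crit}
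In this section we prove Theorem \ref{criterion}. A section of one stage of (\ref{tower}) need not lift to the next. We shall use a lift of the Tate diagonal to replace it by another section whose obstruction is divisible by a high power of $p$.

\subsection{The Goodwillie tower and the Tate diagonal}
We recall what we need from \cite{Go,AK}. Regard $U=\Sigma^\infty\Omega^\infty$ as a functor from finite spectra to spectra. Its Goodwillie tower consists of cofibrations
\[
D_n\lra P_n\lra P_{n-1}\stackrel{k_n}{\lra}\Sigma D_n,\qquad D_nX=(X^{\wedge n})_{h\Sigma_n},\qquad P_1=\id .
\]
If $X$ is $k$-connective with $k\geq1$, the fibre of $UX\to P_{n-1}X$ is $nk$-connective.

A functor is \emph{$n$-reduced} if its $(n-1)$-excisive approximation is trivial. This is the case if it takes $k$-connective spectra to $nk$-connective spectra for all $k\geq1$. The space of maps from an $n$-reduced functor to an $(n-1)$-excisive one is contractible. We write $\partial_n$ for the $n$-th derivative, so that $\partial_nU=\Sph$. A natural self-map $b$ of $D_n$ is induced by a $\Sigma_n$-equivariant self-map of $\Sph$, and so has a degree $\deg b\in\Z$.

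Fix a prime $p$. Put $CX=(X^{\wedge p})_{hC_p}$, and let $GX$ be the pullback of
\[
X\stackrel{\Delta}{\lra}(X^{\wedge p})^{tC_p}\longleftarrow(X^{\wedge p})^{hC_p}.
\]
There is a natural cofibration $CX\to GX\stackrel{\epsilon}{\to}X$ with boundary map $\delta_p(X)$. On suspension spectra, the diagonal of the space gives a section $d$ of $\epsilon$, natural in the space \cite[Lemma IV.1.3]{NS}. Hence $\delta_p$ vanishes on suspension spectra and, by naturality, on their summands. This proves the ``only if'' part of Theorem \ref{criterion}. It also gives a natural splitting
\begin{equation}\label{GU}
GU\simeq U\vee CU .
\end{equation}

\subsection{Modifying a section}
Fix $n\geq2$, and let $W$ be the fibre of $GU\to GP_{n-1}$. The fibre of $U^{\wedge p}\to P_{n-1}^{\wedge p}$ is $(n+1)$-reduced by the connectivity test above, and so are its homotopy orbits. It follows that $W$ is $n$-reduced, and that $\epsilon$ induces a map $w\co W\to D_n$ which is the $n$-excisive approximation of $W$. We use $w$ to identify $\partial_nW$ with $\partial_nU=\Sph$.

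\begin{lmm}\label{descend}
A natural map $\alpha\co GU\to U$ induces a map $\bar\alpha\co GP_{n-1}\to P_{n-1}$ and a self-map $b_\alpha$ of $D_n$ such that
\[
k_n\circ\bar\alpha\simeq\Sigma b_\alpha\circ k_n\circ\epsilon .
\]
The degree of $b_\alpha$ is that of the composite $\partial_nW\to\partial_nGU\stackrel{\alpha}{\to}\partial_nU$.
\end{lmm}
\begin{proof}
As $W$ is $n$-reduced, the composite $GU\stackrel{\alpha}{\to}U\to P_n$ extends uniquely to a map from the cofibration $W\to GU\to GP_{n-1}$ to the cofibration $D_n\to P_n\to P_{n-1}$. Call its last component $\bar\alpha$. Its first component factors uniquely as $b_\alpha\circ w$. If $\partial\co GP_{n-1}\to\Sigma W$ is the boundary map, then $k_n\bar\alpha\simeq\Sigma(b_\alpha w)\circ\partial$. Taking $\alpha=\epsilon$ gives $k_n\epsilon\simeq\Sigma w\circ\partial$, and the formula follows.
\end{proof}

\begin{lmm}\label{alpha}
There is a natural map $\alpha\co GU\to U$ which agrees with $\epsilon$ after composition with $U\to P_1$, and for which $\deg b_\alpha\equiv0\pmod p$.
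\end{lmm}
\begin{proof}
For an integer $k$, let $[k]\co U\to U$ be induced by multiplication by $k$ on the variable. It acts on $\partial_nU$ by $k^n$, and on $P_1$ by $k$. If $p-1$ does not divide $n-1$, choose integers $k,c$ with $c(k^n-k)\equiv1\pmod p$. Then $\alpha=\epsilon-c([k]-k)\epsilon$ works.

Now suppose that $p-1$ divides $n-1$. We can identify $UX$ with the augmentation ideal of the $E_\infty$-ring $\Sigma^\infty_+\Omega^\infty X$. So the $p$-fold Pontryagin product $m\co U^{\wedge p}\to U$ extends to $\mu\co CU\to U$. Using (\ref{GU}), let $\lambda\co GU\to U$ be zero on $U$ and $\mu$ on $CU$. Since $CU$ is $2$-reduced, $\lambda$ becomes null in $P_1$. It suffices to show that $\deg b_\lambda\equiv1\pmod p$, for then we can take $\alpha=\epsilon-\lambda$.

Let $z$ be the generator of $\pi_0\partial_nW=\pi_0\partial_nU$. Its image in $\pi_0\partial_nGU$ is $d(z)+v$ for some $v\in\pi_0\partial_nCU$, and $\deg b_\lambda=\mu(v)$. Consider the natural map $GU\to U^{\wedge p}$. It is the diagonal on the summand $U$ and the transfer on the summand $CU$. Its restriction to $W$ factors through the fibre of $U^{\wedge p}\to P_{n-1}^{\wedge p}$, which is $(n+1)$-reduced. Therefore
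\[
\mathrm{diag}(z)+\mathrm{tr}(v)=0 .
\]
By the product rule, $\partial_n(U^{\wedge p})$ is a wedge of copies of $\Sph$. So $v$ comes from $\pi_0\partial_n(U^{\wedge p})$, and hence $m(\mathrm{tr}(v))=p\,\mu(v)$. On the other hand, the binomial theorem in the Hopf algebra $\Sigma^\infty_+\Omega^\infty X$ gives $m\circ\mathrm{diag}=\sum_{k=1}^p(-1)^{p-k}\binom pk[k]$. Thus
\[
\deg b_\lambda=-\frac1p\sum_{k=1}^p(-1)^{p-k}\binom pk k^n\equiv-\sum_{k=1}^{p-1}k^{n-1}\equiv1\pmod p,
\]
where we used $n\geq2$ and $\frac1p\binom pk\equiv(-1)^{k-1}k^{-1}$ for $0<k<p$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Let $X$ be connected and finite, with $\delta_p(X)=0$ for all $p$. We show by induction on $n$ that $P_nX\to X$ has a section. Suppose that $P_{n-1}X\to X$ has one. As $s$ runs through all its sections, the obstructions $k_n\circ s$ form a coset $\mathcal C$ of some subgroup $O'$ of the finitely generated abelian group $O=[X,\Sigma D_nX]$. We must show that $0\in\mathcal C$.

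Fix $p$, a section $\sigma\co X\to GX$ of $\epsilon$, and $\alpha$ as in Lemma \ref{alpha}. Given a section $s$, put
\[
s'=\bar\alpha\circ G(s)\circ\sigma\co X\lra P_{n-1}X .
\]
We have $\epsilon\circ G(s)\circ\sigma\simeq s$ by naturality of $\epsilon$. Since $W$ is $2$-reduced, $\bar\alpha$ and $\epsilon$ agree after projection to $P_1$. Hence $s'$ is again a section. Lemma \ref{descend} gives $k_ns'\simeq\Sigma b_\alpha\circ k_ns$. So $\mathcal C$ is stable under the action of $b_\alpha$ on $O$.

The skeleta of $B\Sigma_n$ induce a finite filtration of $O$, on whose quotients $b_\alpha$ acts by its degree. Thus $b_\alpha-\deg b_\alpha$ is nilpotent on $O$. As $p$ divides $\deg b_\alpha$, for each $a$ some power of $b_\alpha$ maps $O$ into $p^aO$. So $\mathcal C$ meets $p^aO$. The element $\mathcal C$ of the finitely generated group $O/O'$ is therefore divisible by every prime power, and so it is zero.

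For $n$ larger than the dimension of $X$, a section of $P_nX\to X$ lifts to $\Sigma^\infty\Omega^\infty X$. As $X$ is finite, the lift factors through the suspension spectrum of a finite subcomplex of $\Omega^\infty X$. This completes the proof. \qed

\section{Divided powers over the sphere}\label{sec:alg}
From now on we fix a prime $p$. Unless we say otherwise, all spectra and colimits are $p$-completed, and a spectrum is \emph{finite} if it lies in the thick subcategory generated by $\Sph$.

\subsection{Graded algebras}
By an \emph{algebra} $E$ we mean a nonunital $E_\infty$-algebra in spectra graded by weights $i\geq1$. We set $E_0=\Sph$, so that the coproduct is given by $(E\otimes F)_i=\bigvee_{a+b=i}E_a\wedge F_b$. Limits are formed in each positive weight. Algebras form a pointed $\infty$-category, so we have cofibres, and tensors $X\otimes E$ with pointed spaces. We say that $E$ has \emph{finite type} if each $E_i$ is finite. The bar construction shows that such algebras are closed under finite colimits. We write $E_{\leq i}$ for the quotient of $E$ obtained by discarding the weights above $i$, and $\Sym$ for the free algebra functor.

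Let $Q$ be the functor of indecomposables (topological Andr\'e--Quillen homology), left adjoint to the trivial algebra functor. The following facts are standard consequences of its description by the operadic bar construction.
\begin{itemize}
\item[(Q1)] If $f\co E\to F$ is an equivalence in weights $<i$, then so is $Q(f)$, and the maps $f_i$ and $Q(f)_i$ have the same cofibre.
\item[(Q2)] Every $E$ is the colimit of skeleta $E^{[i]}$, where $E^{[0]}=0$, the map $E^{[i]}\to E$ is an equivalence in weights $\leq i$, and there are cofibrations
\[
\Sym(\Sigma^{-1}Q(E)_i)\lra E^{[i-1]}\lra E^{[i]}
\]
with the generators in weight $i$. A map $E^{[i]}\to F$ determines a map $E\to F_{\leq i}$.
\end{itemize}
Thus $f\co E^{[i-1]}\to F$ extends to $E^{[i]}$ if and only if an obstruction $o(f)\in[\Sigma^{-1}Q(E)_i,F_i]$ vanishes.

\begin{defn}
Let $A$ be the trivial algebra on $S^{-1}$ in weight $1$, and let $\Gamma=S^1\otimes A$.
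\end{defn}

By \cite{K3}, the weight $j$ part of $X\otimes A$ is $(X^{\wedge j}/\mbox{fat diagonal}\wedge S^{-\rho_j})_{h\Sigma_j}$. Hence
\begin{equation}\label{TG}
T_j(X)\simeq(X\otimes\Gamma)_j ,
\end{equation}
and this is also true before completion. Since $\Conf_j(\R)/\Sigma_j$ is an open $j$-cell, $\Gamma_j\simeq\Sph$. The ring $\bigoplus_{j\geq0}\pi_0\Gamma_j$ is $\mathrm{Tor}$ over an exterior algebra, so it is the divided power algebra over $\Z_p$ on a class $x$ of weight $1$.

Let $\Pi_i^\diamond$ be the unreduced suspension of the poset of proper nontrivial partitions of $\{1,\ldots,i\}$. For $i\geq2$ we have $Q(A)_i\simeq(\Sigma\Pi_i^\diamond\wedge S^{-\rho_i})_{h\Sigma_i}$ \cite{K3}, and $Q(\Gamma)=\Sigma Q(A)$. For $i=p^s$, identify $\{1,\ldots,i\}$ with $V=\F_p^s$. Let $\mathcal B_s^\diamond$ be the unreduced suspension of the Tits building of $V$, and let $\Aff_s=V\rtimes\GL_s$, where $\GL_s=\GL(V)$.

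\begin{thm}[\cite{AM,AD}]\label{AD}
With coefficients in the mod $p$ sign representation, the reduced Borel homology $\tilde H_*^{\Sigma_i}(\Pi_i^\diamond)$ vanishes unless $i$ is a power of $p$. For $i=p^s$, taking cosets induces an isomorphism $\tilde H_*^{\Aff_s}(\mathcal B_s^\diamond)\to\tilde H_*^{\Sigma_i}(\Pi_i^\diamond)$.
\end{thm}

By the Thom isomorphism, $Q(A)_i$ is therefore trivial unless $i$ is a power of $p$, and
\begin{equation}\label{QG}
Q(\Gamma)_{p^s}\simeq(\Sigma\mathcal B_s^\diamond\wedge S^{-\bar\rho})_{h\Aff_s}\qquad(s\geq1),
\end{equation}
where $\bar\rho$ is the reduced regular representation of $V$.

\subsection{The Frobenius and its cokernel}
Let $E^{(p)}$ be the algebra with $(E^{(p)})_i=E_{pi}$. The left adjoint $L$ of this functor multiplies all weights by $p$. The Tate diagonal is lax symmetric monoidal, so it gives a natural map of algebras
\begin{equation}\label{Delta}
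\Delta\co E\lra\big((E^{\otimes p})^{(p)}\big)^{tC_p};
\end{equation}
see \cite[III.3]{NS}, and \cite[Appendix A]{AMMN} for the graded setting. In weight $i$ it is the Tate diagonal of $E_i$. Indeed, the summands of $(E^{\otimes p})_{pi}$ other than $E_i^{\wedge p}$ are freely permuted and do not contribute. Composing with the multiplication gives the Tate-valued Frobenius $\mathrm{Fr}\co E\to(E^{(p)})^{tC_p}$.

Suppose that $E$ has finite type. By the Segal conjecture for $C_p$ \cite[Theorem III.1.7]{NS}, both (\ref{Delta}) and the canonical map $\can\co E\to E^{tC_p}$ for the trivial action are equivalences. So, as in \cite[IV.1]{NS} and \cite{Yu}, we get a natural map $\varphi=\can^{-1}\circ\mathrm{Fr}\co E\to E^{(p)}$. We also write $\varphi$ for its adjoint $LE\to E$.

\begin{defn}
For $E$ of finite type, $E^\sharp$ is the cofibre of $\varphi\co LE\to E$ in algebras.
\end{defn}

\begin{lmm}\label{sharp}
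\begin{enumerate}
\item The functor $E\mapsto E^\sharp$ preserves finite colimits and commutes with $L$. The truncation $(E^\sharp)_{\leq i}$ depends only on $E_{\leq i}$, and $E^\sharp_1\simeq E_1$.
\item The spectrum $E_i$ has a finite filtration with quotients $E_a\wedge E^\sharp_{i-pa}$ for $0\leq a\leq i/p$. If $p$ divides $i$, the inclusion of the term with $a=i/p$ is $\varphi\co E_{i/p}\to E_i$.
\item The map $\Gamma\to\Gamma^\sharp$ has a retraction.
\end{enumerate}
\end{lmm}
\begin{proof}
The first part is clear, since $L$ preserves colimits and the construction of $\varphi$ is compatible with regrading. For the second, adjoin units, write $E=LE\otimes_{LE}E$, and filter the first factor by weight. For the third, the map $A\to A^\sharp$ has the retraction $A^\sharp\to(A^\sharp)_{\leq1}\simeq A$; now apply $S^1\otimes-$ and use the first part.
\end{proof}

\subsection{Construction of a presentation}
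The ordinary divided power algebra on one generator is the cokernel of the Frobenius of the free $\delta$-ring on one generator. We need a version of this over $\Sph$. (Other spherical lifts of $\delta$-rings and $\lambda$-rings are constructed in \cite{An}; we shall not use them.)

\begin{prop}\label{R}
There is an algebra $R$ of finite type with $R^\sharp\simeq\Gamma$ and the following properties, in which $Q_i$ denotes $Q(R)_i$.
\begin{enumerate}
\item Each $R_i$ is a finite wedge of copies of $\Sph$, with $R_1\simeq\Sph$ and $R_p\simeq\Sph\vee\Sph$.
\item $Q_i$ is trivial unless $i$ is a power of $p$, and for $s\geq1$ there are cofibrations
\[
Q_{p^{s-1}}\stackrel{\varphi}{\lra}Q_{p^s}\lra Q(\Gamma)_{p^s}.
\]
\item The colimit of $Q_1\stackrel{\varphi}{\to}Q_p\stackrel{\varphi}{\to}Q_{p^2}\to\cdots$ is trivial.
\end{enumerate}
\end{prop}
\begin{proof}
Let $I=F(S^1,\Sph)\simeq S^{-1}$ be the nonunital $E_\infty$-ring of reduced cochains on the circle, and let $B'$ be the algebra which is $I$ in every positive weight. The Tate-valued Frobenius of $\Sph$ is the canonical map. Passing to finite limits, the same holds for $I$. So $\varphi\co B'_i\to B'_{pi}$ is an equivalence for all $i$.

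We build an algebra $B$ over $B'$ by attaching cells, starting from $B^{[0]}=0$. If $i$ is not a power of $p$, put $B^{[i]}=B^{[i-1]}$. If $i=p^r$ with $r\geq0$, cone off the free algebra on the fibre of $B^{[i-1]}_i\to B'_i$. The colimit $B$ has $Q(B)$ concentrated in the weights $p^r$, and $B\to B'$ is an equivalence in these weights. In particular $B_{\leq1}\simeq A$.

We claim that $B$ has finite type and $B^\sharp\simeq A$. We show by induction on $i\geq2$ that $B_i$ is finite and that $(B_{\leq i})^\sharp$ is trivial in weight $i$.

Suppose that $i$ is not a power of $p$. Let $E$ be a truncation $B_{\leq i-1}$ or $B_{\leq i}$ which is already known to have finite type. Then $Q(LE)_i$ is trivial, so $Q(E)_i\simeq Q(E^\sharp)_i$. By induction $E^\sharp\to(E^\sharp)_{\leq1}\simeq A$ is an equivalence in weights $<i$, and $Q(A)_i$ is trivial by Theorem \ref{AD}. Thus (Q1) gives
\[
Q(E)_i\simeq Q(E^\sharp)_i\simeq E^\sharp_i .
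\]
First take $E=B_{\leq i-1}$. Then $Q(E)_i\simeq\Sigma B_i$ by (Q1), and $E^\sharp_i$ is finite, so $B_i$ is finite. We may now take $E=B_{\leq i}$. Then $Q(E)_i\simeq Q(B)_i$ is trivial, and so is $E^\sharp_i$.

Suppose that $i$ is a power of $p$. Then $B_i\simeq S^{-1}$ is finite. For $E=B_{\leq i}$, Lemma \ref{sharp}(2) and the induction hypothesis give a cofibration $E_{i/p}\stackrel{\varphi}{\to}E_i\to E^\sharp_i$. The first map is an equivalence by comparison with $B'$. This proves the claim.

Put $R=S^1\otimes B$. Then $R^\sharp\simeq S^1\otimes B^\sharp\simeq\Gamma$. Property (1) follows from Lemma \ref{sharp}(2) by induction, as $\pi_{-1}\Sph=0$. Property (2) follows by applying $Q$ to the cofibration $LR\to R\to\Gamma$.

It remains to prove (3). By (1), $\mathcal O=H\F_p\wedge\bigvee_{i\geq0}R_i$ is a discrete augmented $\F_p$-algebra. The Tate-valued Frobenius of a discrete ring is the $p$-th power on $\pi_0$ \cite[IV.1]{NS}. By naturality, $\varphi$ induces the $p$-th power map on $\mathcal O$. The colimit of $\mathcal O$ along $\varphi$ is therefore its perfection $\mathcal O_{\rm perf}$. Perfect rings are Tor-independent \cite[Lemma 3.16]{BS}, so $\F_p\otimes^{\mathbb L}_{\mathcal O_{\rm perf}}\F_p\simeq\F_p$. Thus the suspension of the augmented $H\F_p$-algebra $\mathcal O_{\rm perf}$ is trivial, and its indecomposables vanish. Since indecomposables commute with base change and colimits, they contain $H\F_p\wedge\mathrm{colim}_rQ_{p^r}$ as a summand. So the $p$-completed colimit is trivial.
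\end{proof}

\section{Stable cohomotopy of Steinberg summands}\label{sec:st}
In this section we estimate the groups which contain the obstructions to mapping out of $R$. The method is to apply a Steinberg idempotent \cite{MP} to the splitting given by the Segal conjecture, as in \cite{Ni}. We give all spectra of the form $\Sph^{hC}=F(BC_+,\Sph)$ their meaning for the trivial action of $C$.

\subsection{The indecomposables of $\Gamma$}
\begin{lmm}\label{estimate}
Let $C$ be the trivial group or $C_p$, let $s\geq2$, and put $M_s=F(Q(\Gamma)_{p^s},\Sph^{hC})$.
\begin{enumerate}
\item The connectivity of $M_s$ tends to infinity with $s$.
\item If $C$ is trivial, then $\pi_{-2}M_s=0$.
\item If $C=C_p$ and $s\geq3$, then $\pi_{-2}M_s=0$, except possibly when $p=2$ and $s=3$. In that case it has order at most $2$.
\end{enumerate}
\end{lmm}
\begin{proof}
By (\ref{QG}), $M_s\simeq F(\Sigma\mathcal B_s^\diamond,Z)^{h\GL_s}$, where $Z=(S^{\bar\rho})^{h(V\times C)}$ and $C$ acts trivially on $\bar\rho$. The homology of $\Sigma\mathcal B_s^\diamond$ is the Steinberg module $\St$ in degree $s$. This module is of the form $\Z_p[\GL_s]e$ for an idempotent $e$. So the spectrum $\Sigma\mathcal B_s^\diamond$ with its action is the corresponding summand of $(\GL_s)_+\wedge S^s$, and
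\[
M_s\simeq\Sigma^{-s}eZ .
\]

By the Segal conjecture \cite{AGM,Ca}, $Z$ is the completion of the genuine $(V\times C)$-fixed point spectrum of $S^{\bar\rho}$. Filter it by the order of the isotropy groups. This is a finite $\GL_s$-equivariant filtration, whose quotients together are
\[
\bigvee_{H\subset V\times C}Z_H,\qquad Z_H=\big(S^{\bar\rho^H}\big)_{h(V\times C)/H}.
\]
For a subgroup $H$, let $K$ be its projection to $V$ and let $K'=H\cap V$. Then $\dim\bar\rho^H=p^{s-\dim K}-1$. We have $\dim K\leq\dim K'+1$, and $K=K'$ if $C$ is trivial.

The $\GL_s$-orbit of $H$ contributes to $eZ$ a piece with mod $p$ homology $\Hom_{\mathrm{Stab}(H)}(\St,H_*Z_H)$. The group $N=\{g\in\GL_s:(g-1)V\subset K'\}$ stabilizes $H$. It acts trivially on $(V\times C)/H$ and on $\bar\rho^H$, hence on $H_*Z_H$. It contains $\GL(K')$ and the unipotent radical of the stabilizer of $K'$. The coinvariants of $\St$ under this radical are $\St(K')\otimes\St(V/K')$ \cite{Re}. If $\dim K'\geq2$, then $\St(K')\otimes\F_p$ is a nontrivial simple module, so $\St\otimes\F_p$ has no $N$-coinvariants and the piece is trivial. Only the following pieces remain.
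\begin{itemize}
\item[(a)] Those with $\dim K\leq1$. They are $(p^{s-1}-1)$-connective.
\item[(b)] For $C=C_p$, those with $\dim K=2$ and $\dim K'=1$. They are $(p^{s-2}-1)$-connective.
\end{itemize}
This proves (1). Now $\pi_{-2}M_s=\pi_{s-2}eZ$. The pieces (a) do not contribute to this group, since $p^{s-1}\geq s$, and this proves (2). For $s\geq3$ we also have $p^{s-2}\geq s$, unless $(p,s)=(2,3)$.

In that last case, the subgroups in (b) correspond bijectively to the complete flags $K'\subset K$ in $V$. Each $Z_H$ is the Thom spectrum of a nontrivial line bundle over a connected space, so $\pi_1Z_H=\Z/2$. Their total contribution to $\pi_1eZ$ is a subquotient of $\Hom_{\mathrm{Stab}(H)}(\St,\F_2)$. This has order $2$, because $\St$ is free of rank one over the unitriangular group $\mathrm{Stab}(H)$.
\end{proof}

\subsection{The indecomposables of $R$}
\begin{prop}\label{groups}
\begin{enumerate}
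\item $[\Sigma^{-1}Q_{p^r},\Sph]=0$ for all $r\geq1$.
\item $[\Sigma^{-1}Q_{p^r},\Sph^{hC_p}]=0$ for all $r\geq2$, except possibly when $p=r=2$. In that case it has order at most $2$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the tower of spectra $N_r=F(Q_{p^r},\Sph^{hC})$. By Proposition \ref{R}(2) there are fibrations $M_s\to N_s\to N_{s-1}$. By Lemma \ref{estimate}(1), each homotopy group of the tower is eventually constant. The limit of the tower is trivial by Proposition \ref{R}(3), so $\pi_{-1}N_r=0$ for large $r$. The result follows by downward induction from the exact sequences
\[
\pi_{-1}N_s\lra\pi_{-1}N_{s-1}\lra\pi_{-2}M_s
\]
and Lemma \ref{estimate}.
\end{proof}

\section{The splitting}\label{sec:split}
In this section we construct a $C_p$-equivariant map $L\Gamma\to\Gamma^{\otimes p}$ and deduce Theorems \ref{vanish} and \ref{main}. We first construct the map on $R$, where Proposition \ref{groups} leaves at most two obstructions, and then pass to cokernels of Frobenius.

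\subsection{Maps from $R$ to the homotopy fixed points of $\Gamma^{\otimes p}$}
Let $\Theta=((\Gamma^{\otimes p})^{(p)})^{hC_p}$. The summand $\Gamma_i^{\wedge p}$ of $(\Gamma^{\otimes p})_{pi}$ is $\Sph$ with trivial action, and the other summands are freely permuted spheres. So
\[
\Theta_i\simeq\Sph^{hC_p}\vee\Sph\vee\cdots\vee\Sph .
\]
Let $\pr\co\Theta_i\to\Sph^{hC_p}$ be the projection. By Proposition \ref{groups}(1), an obstruction $o(g)\in[\Sigma^{-1}Q_{p^r},\Theta_{p^r}]$ with $r\geq1$ vanishes if and only if $\pr\circ o(g)$ does.

A class $a\in\pi_0\Theta_i$ has a total power $\mathcal P(a)\co(B\Sigma_p)_+\to\Theta_{pi}$. A finite $(\Sigma_p\times C_p)$-set determines a stable cohomotopy class of $B\Sigma_p\times BC_p$, that is, a map $(B\Sigma_p)_+\to\Sph^{hC_p}$. Let $\nu$ be the map determined by the set of bijections $\{1,\ldots,p\}\to C_p$. Let $y_i\in\pi_0\Theta_i$ be the transfer of a generator of $\pi_0\Gamma_{pi}$, placed in the first factor of $\Gamma^{\otimes p}$.

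\begin{lmm}\label{power}
We have $\pr(y_i)=0$ and $\pr\circ\mathcal P(y_i)=\nu$. For $p=2$, the map $\nu$ is a split monomorphism.
\end{lmm}
\begin{proof}
The class $y_i$ is the equivariant composite $\Sph\to(C_p)_+\wedge\Gamma_{pi}\to(\Gamma^{\otimes p})_{pi}$, in which the first map is the transfer. It lies in a freely permuted summand, so $\pr(y_i)=0$. Its $p$-th power is the transfer to the set of all functions $\{1,\ldots,p\}\to C_p$, followed by multiplication. The functions that land in $\Gamma_{pi}^{\wedge p}$ are exactly the bijections. On the summand indexed by a bijection, the multiplication just reorders the factors of $\Gamma_{pi}^{\wedge p}=\Sph$, equivariantly for the stabilizer. This gives $\nu$.

For $p=2$, the set of bijections is the quotient of $\Sigma_2\times C_2$ by the diagonal. So $\nu$ is the norm map, which by the Segal conjecture is the inclusion of a summand in $\Sph^{hC_2}\simeq\Sph\vee(BC_2)_+$.
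\end{proof}

We deal with weight $p$ first. We have $R^{[p-1]}=R^{[1]}=\Sym(R_1)$, so a map $R^{[p-1]}\to\Theta$ amounts to a class $a\in\pi_0\Theta_1$. Let $a_0\in\pi_0\Theta_1$ be the unit of the summand $\Sph^{hC_p}$.

\begin{lmm}\label{weightp}
For some $c\in\Z_p$, the map given by $a_0+cy_1$ extends to $R^{[p]}$.
\end{lmm}
\begin{proof}
There is a cofibration $\Sigma^{-1}Q_p\to(B\Sigma_p)_+\to R_p$, and the obstruction for $a$ is the restriction $o(a)$ of $\pr\circ\mathcal P(a)$ to $\Sigma^{-1}Q_p$. The restriction homomorphism
\[
[(B\Sigma_p)_+,\Sph^{hC_p}]\lra[\Sigma^{-1}Q_p,\Sph^{hC_p}]
\]
is onto, because $R_p\simeq\Sph\vee\Sph$ and $\Sph^{hC_p}$ is connective. By Proposition \ref{groups}(1), it kills every map which factors through $\Sph$.

By transfer from a Sylow subgroup and the Segal conjecture, its source is generated over $\Z_p$ by the orbits $(\Sigma_p\times C_p)/H$ with $H\subset C_p\times C_p$. If $H$ is a product of subgroups, the corresponding map factors through $\Sph$. Every other $H$ is the graph of an isomorphism, and gives $\nu$. So by Lemma \ref{power} the target is generated by $o(y_1)$.

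Finally, $\mathcal P(a+b)-\mathcal P(a)-\mathcal P(b)$ is a sum of maps which factor through the spectra $B(\Sigma_k\times\Sigma_{p-k})_+\simeq\Sph$ with $0<k<p$. Hence $o$ is additive. As a homomorphism of finitely generated $\Z_p$-modules it is $\Z_p$-linear, and we can solve $o(a_0)+c\,o(y_1)=0$.
\end{proof}

For odd $p$ there will be no further obstruction. For $p=2$ there is one in weight $4$, and we shall remove it by changing the map in weight $2$. Let $Y$ be the free algebra on $\Sph$ in weight $2$, so that $Y_2=\Sph$ and $Y_4=(B\Sigma_2)_+$. A map $d\co Q_2\to\Sph$ determines
\[
f_d\co R^{[3]}=R^{[2]}\lra\Sym(Q_2)\lra Y,
\]
where the first map collapses $R^{[1]}$.

\begin{lmm}\label{nonzero}
Let $p=2$. There is a nonzero map $d\co Q_2\to\Sph$, and for any such map the obstruction $o(f_d)\in[\Sigma^{-1}Q_4,Y_4]$ is nonzero.
\end{lmm}
\begin{proof}
In the exact sequence $[\Sigma R_2,\Sph]\to[\Sigma(B\Sigma_2)_+,\Sph]\to[Q_2,\Sph]$, the first group has order $4$. The second is $\pi_1(\Sph\vee(BC_2)_+)$, which has order $8$. So $d$ exists.

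Suppose that $o(f_d)=0$. Then we get a map $g\co R\to Y'=Y_{\leq4}$ with $Q(g)_2=d$. Consider
\[
\can\co(Y')^{(2)}\lra\big((Y')^{(2)}\big)^{tC_2},
\]
and let $J$ be its cofibre, truncated to weights $\leq2$. The map $\can$ is an equivalence in weight $1$. So $J$ is the trivial algebra on the single spectrum
\[
J_2=\mathrm{cofibre}\big(\can\co(B\Sigma_2)_+\lra((B\Sigma_2)_+)^{tC_2}\big).
\]
Since $R$ has finite type, naturality of the Frobenius gives $\mathrm{Fr}\circ g\simeq\can\circ g^{(2)}\circ\varphi$. Hence the map of algebras
\[
R\stackrel{g}{\lra}Y'\stackrel{\mathrm{Fr}}{\lra}\big((Y')^{(2)}\big)^{tC_2}\lra J
\]
is null. Under the adjunction defining $Q$, it corresponds to $\theta\circ d\co Q_2\to J_2$, where $\theta\co\Sph\to J_2$ is the Frobenius of the generator of $Y$. The class $\theta$ is the image of the identity map $BC_2\to B\Sigma_2$, regarded as an element of $\pi_0((B\Sigma_2)_+)^{hC_2}$.

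The form of the Segal conjecture proved in \cite{LMM} identifies $((B\Sigma_2)_+)^{tC_2}$ with the suspension spectrum $\mathrm{Map}(BC_2,B\Sigma_2)_+$, in such a way that $\can$ is the inclusion of the component of the constant map. So $J_2$ is the suspension spectrum of the other component, with a disjoint basepoint, and $\theta$ is the inclusion of a point. Thus $\theta$ is a split monomorphism, and $d=0$. This is a contradiction.
\end{proof}

\begin{prop}\label{maponR}
There is a map of algebras $R\to\Theta$ which sends the generator of $\pi_0R_1$ to $a_0+cy_1$ for some $c\in\Z_p$.
\end{prop}
\begin{proof}
Lemma \ref{weightp} gives $g\co R^{[p]}\to\Theta$. If $p$ is odd, $g$ extends to $R$ by Propositions \ref{R}(2) and \ref{groups}. If $p=2$, for the same reason it suffices to find a map that agrees with $g$ in weight $1$ and extends to $R^{[4]}$.

The cofibration in (Q2) gives a coaction $R^{[2]}\to R^{[2]}\otimes\Sym(Q_2)$. Choose $d$ as in Lemma \ref{nonzero}, and let $g'$ be the composite
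\[
R^{[2]}\lra R^{[2]}\otimes\Sym(Q_2)\stackrel{1\otimes d}{\lra}R^{[2]}\otimes Y\stackrel{(g,y_2)}{\lra}\Theta .
\]
It agrees with $g$ in weight $1$. The two projections of $R^{[2]}\to R^{[2]}\otimes Y$ are the identity and $f_d$. We have
\[
(R^{[2]}\otimes Y)_4\simeq R^{[2]}_4\vee(R_2\wedge Y_2)\vee Y_4,
\]
and every map from $\Sigma^{-1}Q_4$ to the middle summand is null by Proposition \ref{groups}(1). So Lemma \ref{power} gives
\[
\pr\circ o(g')=\pr\circ o(g)+\nu\circ o(f_d).
\]
The last term is nonzero by Lemmas \ref{power} and \ref{nonzero}. This equation takes place in a group of order at most $2$, by Proposition \ref{groups}(2). Hence one of $g$ and $g'$ extends to $R^{[4]}$.
\end{proof}

\subsection{Maps from $\Gamma$ to the homotopy fixed points of $\Gamma^{\otimes p}$}
\begin{thm}\label{psi}
There is a $C_p$-equivariant map of algebras $\psi\co L\Gamma\to\Gamma^{\otimes p}$, for the trivial action on the source, such that the composite
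\[
u\co\Gamma\stackrel{\psi}{\lra}\big((\Gamma^{\otimes p})^{(p)}\big)^{hC_p}\lra\big((\Gamma^{\otimes p})^{(p)}\big)^{tC_p}\stackrel{\Delta^{-1}}{\lra}\Gamma
\]
is an equivalence.
\end{thm}
\begin{proof}
The map of Proposition \ref{maponR} is adjoint to a $C_p$-equivariant map $LR\to\Gamma^{\otimes p}$ between algebras of finite type. Apply the functor $\sharp$. By Lemma \ref{sharp} we get equivariant maps
\[
\psi\co L\Gamma\simeq(LR)^\sharp\lra(\Gamma^{\otimes p})^\sharp\simeq(\Gamma^\sharp)^{\otimes p}\lra\Gamma^{\otimes p},
\]
the last being the $p$-th tensor power of the retraction. By naturality of $E\to E^\sharp$, the composite of $\psi$ with $LR\to L\Gamma$ is the map we started with. Choosing the generator of $\pi_0R_1$ to correspond to $x$, we get $\psi(x)=a_0+cy_1$.

In the Tate construction, $y_1$ becomes zero and $a_0$ becomes $\Delta(x)$. So $u(x)=x$. A ring endomorphism of the divided power algebra over $\Z_p$ which fixes $x$ is the identity. Since each $\Gamma_j$ is a sphere, $u$ is an equivalence.
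\end{proof}

\subsection{Proof of the splitting}
\begin{proof}[Proof of Theorem \ref{vanish}]
Put $T=X\otimes\Gamma$, an algebra of finite type. The functor $X\otimes-$ commutes with $L$ and with coproducts, so $X\otimes\psi$ is an equivariant map $LT\to T^{\otimes p}$. As in Theorem \ref{psi}, it determines an endomorphism $u_X$ of $T$, which is natural in $X$. The functor $X\mapsto X\otimes\Gamma$ preserves finite colimits and $u_{S^0}=u$ is an equivalence. So $u_X$ is an equivalence for every finite $X$.

Take the weight $j$ part, and project $(T^{\otimes p})_{pj}$ onto its equivariant summand $T_j^{\wedge p}$. We obtain a map $T_j\to(T_j^{\wedge p})^{hC_p}$ which lifts $\Delta\circ u_X$. By (\ref{TG}), this shows that $\delta_p(T_j(X))$ vanishes after $p$-completion.

Before completion, $\delta_p(T_j(X))$ lies in a finitely generated abelian group. It vanishes after inverting $p$, because the transfer $(T_j(X)^{\wedge p})_{hC_p}\to T_j(X)^{\wedge p}$ factors through the norm and is a split monomorphism away from $p$. Thus it is a $p$-power torsion element which dies in the $p$-completion, and so it is zero.
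\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here we work integrally. Since $X$ is connected, it is equivalent to the realization of a finite simplicial set with only one vertex. By (\ref{TG}), $T_j(X)$ is then the realization of a simplicial spectrum whose terms are wedges of copies of $\Sph$ and whose $0$-th term is trivial. So $T_j(X)$ is a connected finite spectrum. Theorems \ref{vanish} and \ref{criterion} now show that it splits off the suspension spectrum of a finite complex.
\end{proof}

\begin{rem}
The proof uses no property of Brown--Gitler spectra or of injective unstable modules. So the case $X=S^1$ gives a different proof of the theorem of Goerss and Lannes.
\end{rem}

\end{document}
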